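\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ex}{{\textstyle\bigwedge}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\newenvironment{stm}[1]{\noindent{\bf #1.\ }\itshape}{\par\medskip}

\begin{document}
\setcounter{section}{-1}

\title[Boson--fermion correspondence]{Boson--fermion correspondence
for superspheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the functions on the arc space of the supersphere
$S^{2n+1|2n}$ and the free fields valued in $\CC^{2n+2|2n}$ form isomorphic
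$OSp(2n+2|2n)$-modules, whose gradings differ by one half of the Casimir
operator. This gives, for all $n$, the equality of boundary spectra
predicted by the Candu--Saleur duality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{intro1}
Let $V$ be a complex superspace of dimension $m|2n$ with a non-degenerate
even supersymmetric form $(-,-)$. Set $N:=m-2n$, and let $G:=OSp(V)$ be the
supergroup with even part $O(m)\times Sp(2n)$. Denote by $C$ the Casimir
element of $\osp(V)$ for the form $\hf\str(ab)$. It acts on $V$ by $N-1$ and
on $\osp(V)$ by $2(N-2)$, so the dual Coxeter number vanishes for $N=2$.
For a $G$-module $M$ we denote by $M^c$ the generalized eigenspace of $C$
with eigenvalue $c$.

For $a\in\hf\ZZ_{\geq0}$ let $V[a]$ be the direct sum of copies of $V$ placed
in degrees $a,a+1,a+2,\ldots$. The copy of $v\in V$ in degree $k$ is written
$v_k$. Symmetric and exterior algebras are taken in the super sense. We view
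$\Sym V[0]$ as the algebra of polynomial functions of a series
$x(t)=\sum_{k\geq0}x_kt^k$ with coefficients in $V$, by setting
$v_k(x):=(v,x_k)$. Consider the graded $G$-modules
$$B(V):=\Sym V[0]\big/\bigl(\text{coefficients of }(x(t),x(t))-1\bigr),
\qquad F(V):=\Ex V[\hf].$$
The first is the algebra of functions on the arc space of the supersphere
$(x,x)=1$. The second, after reversing the parity in non-integral degrees, is
the vertex superalgebra of $m$ free fermions and $n$ $\beta\gamma$-systems.
It is a level one module over the affinization of $\osp(V)$, see~\cite{KW}.
Both algebras have a translation operator $T$. This is the even derivation
given by $Tv_k=(k+1)v_{k+1}$ on $B(V)$ and by $Tv_k=(k+\hf)v_{k+1}$ on $F(V)$.

Our main result is the following.

\medskip
\begin{stm}{Theorem}
Let $V=\CC^{2n+2|2n}$, $n\geq0$. There is an isomorphism of $G$-modules
$\Phi:B(V)\to F(V)$ such that $\Phi T=T\Phi$ and
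\begin{equation}\label{main}
\Phi\bigl(B(V)_d^{\,c}\bigr)=F(V)_{d+c/2}^{\,c}\quad\text{for all }d,c.
\end{equation}
\end{stm}

Let $\pm\varepsilon_i$ and $\pm\delta_j$ be the even and the odd weights
of $V$. Taking characters in~(\ref{main}), we obtain
\begin{equation}\label{char}
\sum_{d,c}q^{d+c/2}\ch B(V)_d^{\,c}=\prod_{k=1}^{\infty}
\frac{\prod_{i=1}^{n+1}(1+q^{k-1/2}e^{\varepsilon_i})
(1+q^{k-1/2}e^{-\varepsilon_i})}
{\prod_{j=1}^{n}(1-q^{k-1/2}e^{\delta_j})(1-q^{k-1/2}e^{-\delta_j})}.
\end{equation}
For $n=0$ the left-hand side is
$\prod_{k\geq1}(1-q^k)^{-1}\sum_{l\in\ZZ}q^{l^2/2}e^{l\varepsilon_1}$.
In this case~(\ref{char}) is the Jacobi triple product identity, and the
theorem is part of the usual boson--fermion correspondence.

\subsection{}\label{intro2}
Identity~(\ref{char}) comes from conformal field theory. C.~Candu and
H.~Saleur~\cite{CS} conjectured that the sigma model on $S^{2n+1|2n}$ is dual
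to the $OSp(2n+2|2n)$ Gross--Neveu model. At infinite radius the boundary
fields of the sigma model with Neumann conditions form the space $B(V)$.
By the physical arguments of~\cite{QSC},\cite{CS},\cite{MQS}, at radius $R$
the fields in $B(V)_d^{\,c}$ have conformal weight
\begin{equation}\label{evol}
d+\kappa c/2,\qquad \kappa:=R^{-2}.
\end{equation}
The duality predicts that at $R=1$ this is the spectrum of the free theory
$F(V)$. This prediction is~(\ref{char}).

V.~Mitev, T.~Quella and V.~Schomerus~\cite{MQS} established it for $n=1$ by
expanding both sides in irreducible characters of $\osp(4|2)$; see also the
survey~\cite{QS}, 4.3.3. Higher superspheres are discussed in~\cite{MQS}, but
the computation is not carried out for them. As far as we know, (\ref{char})
has remained open for $n\geq2$, and the isomorphism of modules is new for
every $n\geq1$. For $n\geq1$ the finite-dimensional $G$-modules are not
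completely reducible, so~(\ref{main}) says more than~(\ref{char}): it matches
the indecomposable summands, and hence the Jordan blocks of $C$.

Our results concern the algebraic statement only. We do not construct the
field theories or derive~(\ref{evol}), and we do not treat the bulk spectrum,
for which see~\cite{CMS},\cite{CST}. The map $\Phi$ is not canonical and does
not respect products.

\subsection{}
The main step is Proposition~\ref{key}. It shows that, in any superdimension,
Littlewood's universal characters $o_\lambda$ define classes in the
{\em split} Grothendieck ring of $G$, and that each of these classes lies in
one generalized eigenspace of $C$. We expand $B(V)$ and $F(V)$ in these
classes. Such expansions of the supersphere partition function, on the level
of characters, appear in~\cite{CS},\cite{CMS}. Shifting the degree by $C/2$
transposes the partition in each coefficient. It follows that the shifted
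$B(V)$ agrees with an exterior algebra up to a scalar series in $q$, and this
series equals $1$ exactly for $N=2$.

In Section~\ref{other} the same method gives a correspondence for twisted arcs
and twisted free fields, a correspondence for all $N\geq2$, and a symmetry
$\kappa\leftrightarrow1-\kappa$ for the projective superspace
$\CC P^{n-1|n}$.

\section{Preliminary}

In Section~\ref{mod} we attach classes to graded $G$-modules. In
Sections~\ref{sym} and~\ref{del} we recall the facts on symmetric functions
and on Deligne's category which will be used in the proof.

\subsection{Modules}\label{mod}
All $G$-modules are unions of finite-dimensional ones, and all morphisms are
even. Thus $M=\bigoplus_c M^c$. Let $K(G)$ be the ring generated by the
isomorphism classes $[M]$ of finite-dimensional modules, with
$[M]+[M']=[M\oplus M']$ and $[M][M']=[M\otimes M']$. By the Krull--Schmidt
theorem, the indecomposable modules form a basis of $K(G)$, and
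\begin{equation}\label{KS}
[M]=[M']\ \Longrightarrow\ M\cong M'.
\end{equation}
One has $K(G)=\bigoplus_cK(G)^c$, where $K(G)^c$ is spanned by the classes of
the modules $M$ with $M=M^c$.

Call a graded module $M=\bigoplus_dM_d$ {\em admissible} if, for each $c$, the
spaces $M_d^c$ are finite-dimensional and vanish for $d\ll0$. Its class is the
formal sum $[M]:=\sum_{d,c}[M_d^c]q^d$. By~(\ref{KS}), admissible modules with
the same class are isomorphic as graded modules.

We denote by $M^\sharp$ the module $M$ with the new grading in which $M_d^c$
has degree $d+c/2$. The class $[M^\sharp]$ is obtained from $[M]$ by
multiplying its $c$-component by $q^{c/2}$, for each $c$.

\subsection{Symmetric functions}\label{sym}
Let $\Lambda$ be the ring of symmetric functions over $\ZZ$. We use the
notation $s_\lambda,h_k,e_k,p_k,\omega$ of~\cite{M}, and set
$H(z):=\sum h_kz^k$, $E(z):=\sum e_kz^k$. The transposed partition is
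$\lambda'$, and $\nu(\lambda):=\sum(i-1)\lambda_i$.

\subsubsection{}\label{univ}
For variables $y=(y_0,y_1,\ldots)$ define $o_\lambda\in\Lambda$ by
\begin{equation}\label{cauchy}
\prod_iH(y_i)=\prod_{i\leq j}(1-y_iy_j)^{-1}\sum_\lambda s_\lambda(y)\,o_\lambda.
\end{equation}
The involution $\omega$, applied in the variables $y$, sends
$\prod_{i\leq j}(1-y_iy_j)^{-1}$ to $\prod_{i<j}(1-y_iy_j)^{-1}$
(\cite{M}, I.5, Example~5). Hence
\begin{equation}\label{dual}
\prod_iE(y_i)=\prod_{i<j}(1-y_iy_j)^{-1}\sum_\lambda s_{\lambda'}(y)\,o_\lambda.
\end{equation}
In particular, $o_{(k)}=h_k-h_{k-2}$ and $o_{(1^k)}=e_k$. The function
$o_\lambda$ is the sum of $s_\lambda$ and terms of lower degree. Therefore the
$o_\lambda$ with $|\lambda|\leq r$ form a basis of the subgroup
$\Lambda_{\leq r}$ of functions of degree at most $r$.

We need the following classical facts, see~\cite{L},\cite{KT}. Let $M>2r$ be an
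integer. For $|\lambda|\leq r$, the value of $o_\lambda$ at the eigenvalues of
$g\in O(M)$ is the character of an irreducible $O(M)$-module $V_\lambda$ of
highest weight $\lambda$. These modules are pairwise non-isomorphic, and they
include all constituents of $(\CC^M)^{\otimes r}$. The Casimir element acts on
$V_\lambda$ by $C_\lambda(M)$, where
\begin{equation}\label{cas}
C_\lambda(N):=\sum_{(i,j)\in\lambda}\bigl(2(j-i)+N-1\bigr)
=2\nu(\lambda')-2\nu(\lambda)+(N-1)|\lambda|.
\end{equation}
When $N$ is fixed we write $C_\lambda$, and we let $\Lambda^c$ be the span of
the $o_\lambda$ with $C_\lambda=c$.

\subsubsection{}
Set $s_\lambda\langle a\rangle:=s_\lambda(q^a,q^{a+1},q^{a+2},\ldots)$.
By~\cite{M}, I.3, Example~2,
\begin{equation}\label{hook}
s_\lambda\langle a\rangle=q^{a|\lambda|+\nu(\lambda)}
\prod_{x\in\lambda}(1-q^{h(x)})^{-1},
\end{equation}
where $h(x)$ is the hook length. Since $\lambda$ and $\lambda'$ have the same
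hook lengths, (\ref{cas}) and~(\ref{hook}) give
\begin{equation}\label{frame}
q^{C_\lambda(N)/2}\,s_\lambda\langle a\rangle
=s_{\lambda'}\langle a+\tfrac{N-1}{2}\rangle .
\end{equation}
This relation is familiar as the framing symmetry of the topological
vertex~\cite{AKMV}.

For an integer $a\geq1$ set
$\varphi_a:=\prod_{0\leq i\leq j}(1-q^{a+i+j})^{-1}$. The factors with $i<j$
form $\varphi_{a+1}$, so
\begin{equation}\label{phi}
\varphi_a/\varphi_{a+1}=\prod_{i\geq0}(1-q^{a+2i})^{-1}.
\end{equation}

\subsubsection{}\label{fin}
The first letter of a semistandard tableau occurs only in its first row.
Hence each monomial of $s_\lambda(z,q,q^2,\ldots)$ has $q$-degree at least
$|\lambda|-\lambda_1$. Its $z$-degree is at most $|\lambda|$.

Fix $d$ and $N$. For the partitions with $|\lambda|-\lambda_1\leq d$ one has
$C_\lambda=\lambda_1(\lambda_1+N-2)+O(1)$. For the partitions with
$|\lambda|-\lambda'_1\leq d$ one has
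$C_\lambda=\lambda'_1(N-\lambda'_1)+O(1)$. Thus each of these two families
contains only finitely many $\lambda$ with a given value of $C_\lambda$.

\subsection{Deligne's category}\label{del}
The Brauer category has objects $X^{\otimes r}$, $r\geq0$. Its morphisms are
linear combinations of Brauer diagrams, a closed loop being replaced by $N$.
Let $\cD_N$ be its additive Karoubi envelope. This is a Krull--Schmidt
symmetric monoidal category, and there is a symmetric monoidal functor $\cF$
from $\cD_N$ to $G$-modules with $\cF X=V$, see~\cite{D}, Section~9,
and~\cite{CH}. We write $(X^{\otimes r},e)$ for the image of an idempotent $e$
of the Brauer algebra $\Br_r:=\End(X^{\otimes r})$. For a primitive idempotent
$z_\lambda\in\CC S_r\subset\Br_r$ of type $\lambda$ we set
$S_\lambda X:=(X^{\otimes r},z_\lambda)$.

Let $s_{ij},e_{ij}\in\Br_r$ be the transposition and the contraction of the
factors $i,j$. The element
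$$c_r:=r(N-1)+2\sum_{i<j}(s_{ij}-e_{ij})$$
is central in $\Br_r$, see~\cite{N}, Section~2. The Casimir tensor of $\osp(V)$
acts on $V\otimes V$ as $s_{12}-e_{12}$, so $\cF(c_r)$ is the action of $C$ on
$V^{\otimes r}$.

\section{Proof}

The argument consists of four steps. The dimension of $V$ is specialized to
$2n+2|2n$ only at the end of the third one.

1) In Section~\ref{step1} we construct a ring homomorphism
$\pi:\Lambda\to K(G)$ which sends $o_\lambda$ to $K(G)^{C_\lambda}$.

2) In Section~\ref{step2} we express the classes of $B(V)$, $\Sym V[a]$ and
$\Ex V[a]$ through the classes $\pi(o_\lambda)$.

3) In Section~\ref{step3} we show that $[B(V)^\sharp]$ is a scalar multiple of
the class of an exterior algebra, and find the scalar. This
gives~(\ref{main}).

4) In Section~\ref{step4} we choose the isomorphism so that it commutes
with $T$.

\subsection{Step 1}\label{step1}
The results of this subsection are close to the classification of
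indecomposable objects and the lifting map in~\cite{CH},\cite{CW}. We include
direct proofs. Let $K(\cD_N)$ be the split Grothendieck ring of $\cD_N$.

\subsubsection{}\label{trace}
Take a diagram $b\in\Br_r$ and close it up in an annulus by joining its $i$th
upper point to its $i$th lower point, for all $i$. Let $k_1,k_2,\ldots$ be the
absolute values of the winding numbers of the resulting curves. Set
$$\Tr b:=p_{k_1}p_{k_2}\cdots,\qquad\text{where } p_0:=N.$$
This defines a linear map $\Tr:\Br_r\to\Lambda_{\leq r}\otimes\CC$. If $N=M$ is
a positive integer and $g\in O(M)$, then $(\Tr b)(g)$ is the trace of
$b\,g^{\otimes r}$ on $(\CC^M)^{\otimes r}$. The same expansion is used in the
study of heat kernels on classical groups, see~\cite{Le}.

For diagrams $a:X^{\otimes r}\to X^{\otimes s}$ and
$b:X^{\otimes s}\to X^{\otimes r}$, the closures of $ab$ and $ba$ coincide, so
$\Tr(ab)=\Tr(ba)$. Also $\Tr(a\otimes b)=\Tr a\cdot\Tr b$ for endomorphisms
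$a,b$. Hence the rule $(X^{\otimes r},e)\mapsto\Tr e$ defines a ring
homomorphism $\chi:K(\cD_N)\to\Lambda\otimes\CC$. By the Frobenius formula,
$\chi(S_\lambda X)=s_\lambda$.

\subsubsection{}\label{span}
\begin{stm}{Lemma}
The map $\chi$ is an isomorphism of $K(\cD_N)$ onto $\Lambda$.
\end{stm}

\begin{proof}
The $s_\lambda$ form a basis of $\Lambda$, so we only have to show that the
classes $[S_\lambda X]$ span $K(\cD_N)$. We prove by induction on $r$ that their
span contains the class of $Y=(X^{\otimes r},e)$ for every primitive idempotent
$e$. Note that the algebra $\End Y=e\Br_re$ is local. Let $J\subset\Br_r$ be the
ideal spanned by the diagrams with fewer than $r$ through strands. Then
$\Br_r/J=\CC S_r$.

Suppose that $e\in J$. Then $\mathrm{id}_Y$ is a sum of endomorphisms, each of
which factors through some $X^{\otimes s}$ with $s<r$. One of them is
invertible. Thus $Y$ is a summand of $X^{\otimes s}$, and the induction
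hypothesis applies.

Suppose that $e\notin J$. A non-zero quotient of a local algebra is local, so
the image of $e$ in $\CC S_r$ is primitive. Hence it is conjugate to some
$z_\lambda$. Write $z_\lambda=f_1+\dots+f_k$, where the $f_i$ are orthogonal
primitive idempotents of $\Br_r$. Exactly one of them, say $f_1$, lies outside
$J$, and $f_1\equiv z_\lambda$ modulo $J$. So there are $u\in e\Br_rf_1$ and
$v\in f_1\Br_re$ with $uv\equiv e$ modulo $J$. Then $uv$ is invertible in
$\End Y$, and therefore $Y\cong(X^{\otimes r},f_1)$. We obtain
$$[Y]=[S_\lambda X]-\sum_{i>1}[(X^{\otimes r},f_i)].$$
The terms with $i>1$ are covered by the previous case.
\end{proof}

Define the ring homomorphism $\pi:=\cF\circ\chi^{-1}:\Lambda\to K(G)$. One has
$$\pi(h_k)=[\Sym^kV],\qquad\pi(e_k)=[\Ex^kV].$$

\subsubsection{}\label{key}
\begin{stm}{Proposition}
One has $\pi(\Lambda^c)\subset K(G)^c$ for each $c$. Consequently, if
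$[M]=\pi(f)$ and $f^c$ is the component of $f$ in $\Lambda^c$, then
$[M^c]=\pi(f^c)$.
\end{stm}

\begin{proof}
Let $\Delta_N$ be the linear operator on $\Lambda\otimes\CC$ with
$\Delta_No_\lambda=C_\lambda(N)o_\lambda$. We claim that
\begin{equation}\label{lap}
\Tr(c_rb)=\Delta_N\Tr b\qquad\text{for all }b\in\Br_r.
\end{equation}
For a fixed diagram $b$, both sides are polynomials in $N$ with coefficients in
$\Lambda_{\leq r}\otimes\CC$. So it suffices to evaluate them at the integers
$N=M>2r$. Write
$(\CC^M)^{\otimes r}=\bigoplus_{|\lambda|\leq r}V_\lambda\otimes W_\lambda$,
where $\Br_r$ acts on the spaces $W_\lambda$. The characters of the $V_\lambda$
are linearly independent, so Sections~\ref{univ} and~\ref{trace} give
$$\Tr b=\sum_{|\lambda|\leq r}\tr(b|W_\lambda)\,o_\lambda
\qquad\text{for all }b\in\Br_r.$$
Since $c_r$ acts on $W_\lambda$ by $C_\lambda(M)$, this proves~(\ref{lap}).

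Now let $Y=(X^{\otimes r},e)$ be indecomposable. The element $c_re$ lies in the
local algebra $\End Y$. Hence $(c_r-c)^ke=0$ for some $k$ and some scalar
$c=c(Y)$. Applying $\cF$, we get $[\cF Y]\in K(G)^c$. Applying $\Tr$ and
using~(\ref{lap}), we get $(\Delta_N-c)^k\chi(Y)=0$. As $\Delta_N$ is
diagonalizable, $\chi(Y)\in\Lambda^c$.

By Lemma~\ref{span}, the elements $\chi(Y)$, for $Y$ indecomposable, form a
basis of $\Lambda$. We have shown that each of them lies in one summand of
$\Lambda=\bigoplus_c\Lambda^c$. Therefore $\Lambda^c$ is spanned by the
$\chi(Y)$ with $c(Y)=c$, and the assertion follows.
\end{proof}

\subsection{Step 2}\label{step2}

\subsubsection{}\label{free}
\begin{stm}{Lemma}
The modules $\Sym V[a]$ for $a>0$ and $\Ex V[a]$ for $a\geq0$ are admissible,
and
$$[\Sym V[a]]=\varphi_{2a}\sum_\lambda s_\lambda\langle a\rangle\,\pi(o_\lambda),
\qquad
[\Ex V[a]]=\varphi_{2a+1}\sum_\lambda s_{\lambda'}\langle a\rangle\,\pi(o_\lambda).$$
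\end{stm}

\begin{proof}
For $a>0$ the homogeneous components are finite-dimensional, and the two classes
are the images under $\pi$ of $\prod_iH(q^{a+i})$ and $\prod_iE(q^{a+i})$. It
remains to substitute $y_i=q^{a+i}$ in~(\ref{cauchy}) and~(\ref{dual}).

Let $a=0$ and set $Z:=\Ex V[1]$, so that
$\Ex V[0]=\bigoplus_{k,d}\Ex^kV\otimes Z_d$. Substitute $y=(z,q,q^2,\ldots)$
in~(\ref{dual}). By Proposition~\ref{key}, the class of
$(\Ex^kV\otimes Z_d)^c$ is the coefficient of $z^kq^d$ in
$$\prod_{j\geq1}(1-zq^j)^{-1}\prod_{1\leq i<j}(1-q^{i+j})^{-1}
\sum_{\lambda:\,C_\lambda=c}s_{\lambda'}(z,q,q^2,\ldots)\,\pi(o_\lambda).$$
By Section~\ref{fin}, the coefficient of $q^d$ in this series is a polynomial in
$z$. Hence $(\Ex^kV\otimes Z_d)^c=0$ for $k\gg0$, so $\Ex V[0]$ is admissible.
Summing over $k$ amounts to setting $z=1$, which gives the required formula.
\end{proof}

\subsubsection{}\label{arcs}
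\begin{stm}{Lemma}
Let $m\geq1$. The module $B(V)$ is admissible, and
$$[B(V)]=\varphi_2\sum_\lambda s_\lambda\langle0\rangle\,\pi(o_\lambda).$$
\end{stm}

\begin{proof}
Let $\rho:=(x_0,x_0)\in\Sym^2V$, and let $\cO:=\Sym V/(\rho-1)$ be the algebra of
functions on the supersphere. Set
$$Z:=\Sym V[1],\qquad A:=\cO\otimes Z.$$
Then $A$ is the algebra of functions on the superscheme of series $x(t)$ subject
only to $(x_0,x_0)=1$. For such a series, with coefficients in any
supercommutative algebra, $(x(t),x(t))$ has a unique square root
$a(t)=1+a_1t+a_2t^2+\cdots$. The map $x\mapsto(x/a,\,a)$ is invertible and
$G$-equivariant, and it commutes with rescaling of $t$. Hence
\begin{equation}\label{scale}
A\cong B(V)\otimes\CC[a_1,a_2,\ldots]
\end{equation}
as graded $G$-modules, where $a_k$ is an invariant of degree $k$.

Let $\cO_l\subset\cO$ be the image of the polynomials of degree at most $l$.
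Since $\rho=1$ in $\cO$, the map $\Sym^lV\oplus\Sym^{l-1}V\to\cO_l$ is
surjective. Let us check that it is injective. As $m\geq1$, the element $\rho$ is
non-zero modulo the odd variables, so it is not a zero divisor in $\Sym V$. Thus
for $u\neq0$ the highest and the lowest homogeneous components of $(\rho-1)u$
have degrees which differ by at least $2$. Such an element does not lie in
$\Sym^lV\oplus\Sym^{l-1}V$. Therefore
$$[\cO_l]=\pi(h_l+h_{l-1})=\sum_{k\leq l}\pi(o_{(k)}).$$

One has $\sum_ko_{(k)}z^k=(1-z^2)H(z)$. So~(\ref{cauchy}) for
$y=(z,q,q^2,\ldots)$ reads
$$\Bigl(\sum_ko_{(k)}z^k\Bigr)\prod_{j\geq1}H(q^j)
=\varphi_2\prod_{j\geq1}(1-zq^j)^{-1}
\sum_\lambda s_\lambda(z,q,q^2,\ldots)\,o_\lambda .$$
Fix $d$ and $c$. Apply $\pi$ to the terms of the right-hand side with
$C_\lambda=c$, and let $f(z)$ be the coefficient of $q^d$ in the result. By
Section~\ref{fin}, $f(z)$ is a polynomial. By Proposition~\ref{key}, the class of
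$(\cO_l\otimes Z_d)^c$ is the sum of the coefficients of $1,z,\ldots,z^l$ in
$f(z)$. For $l\geq\deg f$ this class equals $f(1)$. In particular, the
increasing sequence of modules $(\cO_l\otimes Z_d)^c$ has bounded dimension, so
it stabilizes. Its union is $A_d^c$. We conclude that $A$ is admissible and
$$[A]=\varphi_2\prod_{j\geq1}(1-q^j)^{-1}
\sum_\lambda s_\lambda\langle0\rangle\,\pi(o_\lambda).$$
By~(\ref{scale}), $B(V)$ is admissible and
$[B(V)]=[A]\prod_{j\geq1}(1-q^j)$.
\end{proof}

\subsection{Step 3}\label{step3}

\subsubsection{}\label{ratio}
\begin{stm}{Proposition}
One has
\begin{align}
[B(V)^\sharp]&=\frac{\varphi_2}{\varphi_N}\cdot[\Ex V[\tfrac{N-1}2]]
&&\text{for }N\geq1,\label{r1}\\
[(\Sym V[\hf])^\sharp]&=\frac{\varphi_1}{\varphi_{N+1}}\cdot[\Ex V[\tfrac N2]]
&&\text{for }N\geq0.\label{r2}
\end{align}
\end{stm}

\begin{proof}
By Proposition~\ref{key}, passing from $M$ to $M^\sharp$ multiplies the term
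with $\pi(o_\lambda)$ by $q^{C_\lambda/2}$. Using Lemmas~\ref{free}, \ref{arcs}
and formula~(\ref{frame}), we get
$$[B(V)^\sharp]=\varphi_2\sum_\lambda
s_{\lambda'}\langle\tfrac{N-1}2\rangle\,\pi(o_\lambda),\qquad
[(\Sym V[\hf])^\sharp]=\varphi_1\sum_\lambda
s_{\lambda'}\langle\tfrac N2\rangle\,\pi(o_\lambda).$$
Now compare with the formula for $[\Ex V[a]]$ in Lemma~\ref{free}.
\end{proof}

\subsubsection{}\label{iso}
Let $N=2$ for the rest of this section. Then~(\ref{r1}) becomes
$[B(V)^\sharp]=[F(V)]$. By Section~\ref{mod}, the graded $G$-modules
$B(V)^\sharp$ and $F(V)$ are isomorphic. Any such isomorphism commutes with $C$,
so it satisfies~(\ref{main}). This proves~(\ref{char}).

We also obtain the following description of the weights~(\ref{evol}).

\subsubsection{}\label{spec}
\begin{stm}{Corollary}
For $0<\kappa\leq1$ the weights~(\ref{evol}) are non-negative, the space of
fields of weight below any given bound is finite-dimensional, and
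$$\sum_{d,c}[B(V)_d^{\,c}]\,q^{d+\kappa c/2}=\varphi_2\sum_\lambda
\frac{q^{(1-\kappa)\nu(\lambda)+\kappa\nu(\lambda')+\kappa|\lambda|/2}}
{\prod_{x\in\lambda}(1-q^{h(x)})}\,\pi(o_\lambda).$$
For $\kappa>1$ and $n\geq1$ the weights are not bounded below.
\end{stm}

\begin{proof}
The formula follows from Lemma~\ref{arcs}, (\ref{cas}) and~(\ref{hook}). If
$B(V)_d^{\,c}\neq0$, then $h:=d+c/2$ is a degree of $F(V)$, and
$d+\kappa c/2=(1-\kappa)d+\kappa h$. For $0<\kappa\leq1$ this is at least
$\kappa h$, and the components $F(V)_h$ are finite-dimensional.

For $n\geq1$ the submodule $\Ex^kV\subset F(V)_{k/2}$ is non-zero for all $k$.
Since $e_k=o_{(1^k)}$, the eigenvalue of $C$ on it is $k(2-k)$. The
corresponding weight $k/2+(\kappa-1)k(2-k)/2$ tends to $-\infty$ if $\kappa>1$.
\end{proof}

\subsection{Step 4}\label{step4}
We complete $T$ to an $\mathfrak{sl}_2$-triple on each side, and then use
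cancellation in $K(G)$.

\subsubsection{}\label{sl2}
On $F(V)$ let $L_0$ be the degree operator, and let $L_1$ be the derivation
$v_k\mapsto(k-\hf)v_{k-1}$. They commute with $G$, and one checks on generators
that
\begin{equation}\label{triple}
[L_0,T]=T,\qquad[L_0,L_1]=-L_1,\qquad[L_1,T]=2L_0.
\end{equation}

On $B(V)$ let $D$ be the degree operator. For $a\in\osp(V)$ define derivations
$$\ell:v_k\mapsto(k-1)v_{k-1},\qquad a^{(1)}:v_k\mapsto(av)_{k-1},$$
where $v_{-1}:=0$. Up to sign, $T$, $\ell$ and $a^{(1)}$ are the vector fields
$x'(t)$, $t^2x'(t)$ and $t\,ax(t)$. They preserve the equation
$(x(t),x(t))=1$, so they do act on $B(V)$. On generators one finds
$$[\ell,T]=2D,\qquad[a^{(1)},T]=a,\qquad[a,T]=0.$$
Let $\sum_ia_i\otimes b_i$ be the Casimir tensor, so that $C=\sum_ia_ib_i$. Set
$$L_0:=D+\hf C,\qquad L_1:=\ell+\sum_ia_i\,b_i^{(1)}.$$
These operators commute with $G$, and $[L_1,T]=2D+C$. Since $T$ raises and $L_1$
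lowers the degree by one, the relations~(\ref{triple}) hold on $B(V)$ too.

\subsubsection{}
Let $M$ be either $F(V)$ or $B(V)^\sharp$. In both cases $M_h$ is the generalized
eigenspace of $L_0$ with eigenvalue $h$. By Section~\ref{iso}, $M_h$ is
finite-dimensional, it vanishes unless $h\in\hf\ZZ_{\geq0}$, and
$M_0=\CC\cdot1$. Note that $T1=0$.

We claim that the eigenvalues of $L_1T$ on $M_h$ are real and not less than $2h$.
Indeed, the non-zero eigenvalues of $TL_1$ on $M_h$ are eigenvalues of $L_1T$ on
$M_{h-1}$, so they are positive by induction on $h$. The claim follows, because
$L_1T=TL_1+2L_0$ and the two summands commute.

Thus for $h>0$ the operator $L_1T$ is invertible on $M_h$, and
$T:M_h\to M_{h+1}$ is a split embedding of $G$-modules. For each $h>0$ choose a
submodule $Q_h$ with $M_h=Q_h\oplus TM_{h-1}$. Then
$$M=\CC\cdot1\oplus\bigoplus_{h>0}\bigoplus_{k\geq0}T^kQ_h,$$
and $T^k$ is injective on $Q_h$. One has $[Q_h]=[M_h]$ for $h\leq1$ and
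$[Q_h]=[M_h]-[M_{h-1}]$ for $h>1$. These classes are the same for the two
choices of $M$. By~(\ref{KS}), there are isomorphisms $\Phi_h$ from the modules
$Q_h$ of $B(V)^\sharp$ to those of $F(V)$. Define $\Phi$ by $\Phi(1)=1$ and
$\Phi(T^ku)=T^k\Phi_h(u)$ for $u\in Q_h$. This is an isomorphism of graded
$G$-modules $B(V)^\sharp\to F(V)$ which commutes with $T$. The theorem is
proven.\qed

\section{Other forms of the correspondence}\label{other}

\subsection{Case $N>2$}
By~(\ref{phi}), the scalar in~(\ref{r1}) is
$$\varphi_2/\varphi_N=\prod_{a=2}^{N-1}\prod_{i\geq0}(1-q^{a+2i})^{-1}.$$
Let $P_N$ be the polynomial algebra, with trivial action of $G$, having one
generator of degree $a+2i$ for each pair $(a,i)$ in this product. By
Section~\ref{mod},
$$B(V)^\sharp\cong\Ex V[\tfrac{N-1}2]\otimes P_N\qquad\text{for all }N\geq2.$$
This includes the ordinary spheres. The factor $P_N$ is trivial only when the
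dual Coxeter number is zero.

\subsection{Case of twisted arcs}
Let $V=V'\oplus V''$ be an orthogonal decomposition of $\CC^{2n+2|2n}$, and let
$N',N''$ be the superdimensions of the summands. Denote by $B(V',V'')$ the
algebra of functions on the superscheme of pairs
$$x(t)\in V'[[t]],\qquad y(t)\in t^{1/2}V''[[t]],\qquad(x,x)+(y,y)=1.$$
These are the arcs of the supersphere twisted by the involution which is $1$ on
$V'$ and $-1$ on $V''$. The algebra $B(V',V'')$ is a graded module over
$OSp(V')\times OSp(V'')$. We define $B(V',V'')^\sharp$ using the sum of the
Casimir elements of the two factors.

\subsubsection{}
\begin{stm}{Proposition}
There are isomorphisms of graded $OSp(V')\times OSp(V'')$-modules
$$B(V',V'')^\sharp\cong
\begin{cases}
\Ex V'[\hf]\otimes\Ex V''[0]&\text{if }(N',N'')=(2,0),\\[2pt]
\Ex V'[0]\otimes\Ex V''[\hf]&\text{if }(N',N'')=(1,1).
\end{cases}$$
\end{stm}

The right-hand sides describe free fields with half-integral modes on one summand
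and integral modes on the other, the zero modes acting freely.

\begin{proof}
The series $(y,y)$ involves only positive integral powers of $t$. So the change
of variables $(x,y)\mapsto\bigl(x/\sqrt{1-(y,y)},\,y\bigr)$ gives
$B(V',V'')\cong B(V')\otimes\Sym V''[\hf]$. Hence
$$B(V',V'')^\sharp\cong B(V')^\sharp\otimes(\Sym V''[\hf])^\sharp.$$
For $(N',N'')=(2,0)$ the scalars in~(\ref{r1}) for $V'$ and in~(\ref{r2}) for
$V''$ are equal to $1$, and we are done. For $(N',N'')=(1,1)$ let $P$ be a graded
space with Hilbert series $\varphi_1/\varphi_2$, which exists by~(\ref{phi}).
Then~(\ref{r1}) and~(\ref{r2}) give
$$B(V')^\sharp\otimes P\cong\Ex V'[0],\qquad
(\Sym V''[\hf])^\sharp\cong P\otimes\Ex V''[\hf],$$
and the second isomorphism of the proposition follows.
\end{proof}

\subsection{Case $\CC P^{n-1|n}$}
Now let $V=\CC^{n|n}$ with $n\geq1$, let $G=GL(V)$, and let $C$ be the Casimir
element for the form $\str(ab)$. Consider the pairs of series $x(t)\in V[[t]]$,
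$\xi(t)\in V^*[[t]]$ with $\langle\xi(t),x(t)\rangle=1$. Let $P(V)$ be the
algebra of functions of such pairs which are invariant under
$(x,\xi)\mapsto(bx,b^{-1}\xi)$ for all invertible scalar series $b(t)$. This is
the space of boundary fields of the $\CC P^{n-1|n}$ sigma model at infinite
radius for the trivial line bundle, whose spectrum is studied in~\cite{CMQSS}.

Let $\Pi V$ be $V$ with reversed parity. We identify $GL(\Pi V)$ with $GL(V)$.
Under this identification the Casimir element attached to $\Pi V$ is $-C$.

\subsubsection{}
\begin{stm}{Proposition}
The graded $G$-modules $P(V)^\sharp$ and $P(\Pi V)$ are isomorphic.
\end{stm}

\begin{proof}
Define $g_{\lambda\mu}\in\Lambda\otimes\Lambda$ by
\begin{equation}\label{koike}
\prod_iH(y_i)\otimes\prod_jH(w_j)=\prod_{i,j}(1-y_iw_j)^{-1}
\sum_{\lambda,\mu}s_\lambda(y)s_\mu(w)\,g_{\lambda\mu}.
\end{equation}
By~\cite{K}, for $M\geq|\lambda|+|\mu|$ the value of $g_{\lambda\mu}$ at the
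eigenvalues of $g$ and $g^{-1}$, where $g\in GL(M)$, is the irreducible
character with highest weight
$(\lambda_1,\lambda_2,\ldots,0,\ldots,0,\ldots,-\mu_2,-\mu_1)$. Its Casimir
eigenvalue is $C_\lambda(M+1)+C_\mu(M+1)$. Applying $\omega$ to both tensor
factors, to $y$ and to $w$ in~(\ref{koike}), we get
$(\omega\otimes\omega)g_{\lambda\mu}=g_{\lambda'\mu'}$.

Step 1 applies to Deligne's category for $GL_N$ (see~\cite{D}, Section~10,
and~\cite{CW}) after the following changes. The algebra $\Br_r$ is replaced by
the walled Brauer algebra $\End(X^{\otimes r}\otimes X^{*\otimes s})$, and its
quotient $\CC S_r$ by $\CC[S_r\times S_s]$. The curves in the annulus are now
oriented, and for $k>0$ a curve with winding number $k$, $-k$ or $0$ contributes
$p_k\otimes1$, $1\otimes p_k$ or $N$, respectively. The element $c_r$ is replaced
by $(r+s)N+2\sum s_{ij}-2\sum e_{ij}$, where the first sum is over the pairs on
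the same side of the wall and the second is over the remaining pairs. This
element acts as the Casimir element. It is central, since the algebra acts
faithfully on mixed tensors of $\CC^M$ for large $M$. For $N=0$ we obtain a ring
homomorphism $\pi_V:\Lambda\otimes\Lambda\to K(G)$ which sends
$s_\lambda\otimes s_\mu$ to $[S_\lambda V\otimes S_\mu V^*]$ and satisfies
$$\pi_V(g_{\lambda\mu})\in K(G)^c\quad\text{for }c=C_\lambda(1)+C_\mu(1).$$
The center of $G$ acts on $\pi_V(g_{\lambda\mu})$ with weight $|\lambda|-|\mu|$.

Let $A$ be the algebra of functions on the pairs $(x,\xi)$ subject only to
$\langle\xi_0,x_0\rangle=1$. Set $a(t):=\langle\xi(t),x(t)\rangle$ and
$b(t):=\langle\xi_0,x(t)\rangle$. Each such pair is uniquely of the form
$(b\bar x,\,ab^{-1}\bar\xi)$ with
$\langle\bar\xi(t),\bar x(t)\rangle=\langle\bar\xi_0,\bar x(t)\rangle=1$.
Therefore the invariants of the center of $G$ in $A$ form the module
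$P(V)\otimes\CC[a_1,b_1,a_2,b_2,\ldots]$.

We compute $[A]$ as in Lemma~\ref{arcs}, with $V\oplus V^*$ in place of $V$ and
$\rho=\langle\xi_0,x_0\rangle$. The series $(1-z^2)H(z)$ is replaced by
$(1-z^2)H(z)\otimes H(z)$, and we use~(\ref{koike}) for $y=w=(z,q,q^2,\ldots)$.
The coefficient of $q^d$ involves only the pairs $\lambda,\mu$ with at most $d$
boxes outside the first rows. On this family $C_\lambda(1)+C_\mu(1)$ tends to
$+\infty$, so we may again set $z=1$. This produces the factor
$\prod_{j\geq1}(1-q^j)^{-2}$, which is cancelled by the variables $a_j,b_j$. Thus
$P(V)$ is admissible and
$$[P(V)]=\psi\sum_{|\lambda|=|\mu|}
s_\lambda\langle0\rangle\,s_\mu\langle0\rangle\,\pi_V(g_{\lambda\mu}),
\qquad\psi:=\prod_{i,j\geq1}(1-q^{i+j})^{-1}.$$
By~(\ref{frame}) for $N=1$, the class $[P(V)^\sharp]$ is given by the same sum
with $g_{\lambda'\mu'}$ in place of $g_{\lambda\mu}$.

Finally, for $|\lambda|=|\mu|$ one has
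$S_\lambda(\Pi V)\otimes S_\mu(\Pi V)^*\cong S_{\lambda'}V\otimes S_{\mu'}V^*$.
Hence $\pi_{\Pi V}(g_{\lambda\mu})=\pi_V(g_{\lambda'\mu'})$ for such
$\lambda,\mu$. The formula for $[P(V)]$, applied to $\Pi V$, now shows that
$[P(\Pi V)]=[P(V)^\sharp]$.
\end{proof}

\subsubsection{}
An even isomorphism $V\cong\Pi V$ induces an automorphism $\theta$ of $G$ with
$\theta(C)=-C$. By the proposition, $P(V)_d^{\,c}$ is isomorphic to the twist of
$P(V)_{d+c/2}^{-c}$ by $\theta$. Since
$$d+\kappa c/2=(d+c/2)+(1-\kappa)(-c)/2,$$
the weights~(\ref{evol}) on $P(V)$ at $\kappa$ and at $1-\kappa$ coincide, and the
corresponding $G$-modules agree up to the twist by $\theta$.

\end{document}
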